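\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*,itemsep=3pt,topsep=5pt}

\title[Large crescent configurations]{Large crescent configurations: convex position and the order of the multiplicities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Erd\H{o}s conjectured that, for large $n$, no $n$ planar points in general
position determine distances with multiplicities $1,2,\ldots,n-1$.  Wang
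recently excluded $n=9$.  We prove the conjecture for points in convex
position.  With no hypothesis on the position, we prove it for all but a
proportion $\exp(-cn^{1/11})$ of the ways of assigning the multiplicities to
the distances in order of length.  When the multiplicities increase with the
length, we extend Wang's theorem to every $n\ge9$.  The main step is a bound
of independent interest: a convex $n$-gon with at most $r$ vertices on any
circle determines at least $n(n/r)^{1/10}/250$ distances.  The unrestricted
conjecture is not settled.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:introduction}

A set of $n$ points in the plane can determine fewer than $n$ distances, as
the square grid shows \cite{Erdos1946}, although never fewer than
$cn/\log n$ \cite{GuthKatz2015}.  The familiar sets with so few distances
have many points on lines or circles.  This paper concerns a question of
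Erd\H{o}s in which such coincidences are forbidden and the number of
occurrences of every distance is prescribed.

\begin{definition}\label{def:crescent}
A finite planar set is in \emph{general position} if it meets every line in
at most two points and every circle in at most three.  An $n$-point set in
general position is a \emph{crescent configuration} if it determines $n-1$
distances and their multiplicities, counted over unordered pairs, are
$1,2,\ldots,n-1$ in some order.  Its \emph{profile} is the permutation $\pi$
of $\{1,\ldots,n-1\}$ in which $\pi(t)$ is the multiplicity of the $t$th
largest distance.
\end{definition}

Erd\H{o}s conjectured that crescent configurations have bounded size
\cite{Erdos1986,Erdos1989}.  Examples are known for all $n\le8$, the largest
being Pal\'asti's \cite{Palasti1989}.  Burt et al.\ \cite{Burt2016}, who
introduced the name, found no nine-point example in a patch of the triangular
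lattice.  Wang \cite{Wang2026} has now shown by an exact computation that
there is none in the plane.  The property does not pass to subsets, so this
gives no information about any $n\ge10$.

The conjecture would follow if large sets in general position always
determined at least $n$ distances.  Szemer\'edi's count of isosceles
triangles gives $(n-1)/3$; see \cite{AgostonBhowmick2026} for its history and
refinements.  In the other direction, Erd\H{o}s, F\"uredi, Pach, and Ruzsa
\cite{EFPR1993} constructed sets in general position with only
$n\exp(O(\sqrt{\log n}))$ difference vectors.  Pham and Shen
\cite{PhamShen2026} proved a lower bound $(1+c)n$ for sets without isosceles
triangles, and a superlinear bound when such sets are spread around a
shrinking annulus.  These results do not apply to crescent configurations,
in which two pairs at the most frequent distance must share an endpoint once
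$n\ge3$.

More is known when the points lie on a curve.  Improving a result of
Charalambides \cite{Charalambides2014}, Pach and de Zeeuw
\cite{PachDeZeeuw2017} proved that $n$ points on an algebraic curve of degree
$d$ containing no line or circle determine at least $c_dn^{4/3}$ distances.
This excludes large crescent configurations on curves of bounded degree.
For an arbitrary convex polygon, Altman's theorem \cite{Altman1963} gives
$\lfloor n/2\rfloor$ distances, with equality for the regular polygon.  We
know of no earlier superlinear bound for convex polygons in general position.

A set is in \emph{convex position} if each of its points is a vertex of its
convex hull.  A \emph{chain} is a sequence of distinct points along which
both coordinates are nondecreasing, in some orthonormal coordinate system.
Our main result restricts crescent configurations of every large size.

\begin{theorem}\label{thm:main}
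Let $P$ be a crescent configuration with $n\ge2$ points and profile $\pi$.
\begin{enumerate}
\item Every subset of $P$ in convex position has at most $170\,n^{10/11}$
points.  If $P$ itself is in convex position, then $n<3\cdot10^{24}$.
\item For every $t$ we have $\pi(t)\le800\,t\,n^{10/11}$.  Consequently, at
most a proportion
\[
 2^{-\lfloor n^{1/11}/3200\rfloor}
\]
of the $(n-1)!$ permutations occur as profiles.
\item If the multiplicities increase with the length of the distance, then
$n\le8$.
\item If $n$ is sufficiently large, every chain in $P$ has at most
$n\exp(-c(\log n)^{1/9})$ points, where $c>0$ is absolute.
\end{enumerate}
\end{theorem}

Thus Erd\H{o}s's conjecture holds in convex position, on any bounded number
of convex or monotone curves, and for almost every profile.  For the profile
in which the $k$th smallest distance occurs $k$ times, part (iii) extends
Wang's theorem from $n=9$ to all $n\ge9$.  The theorem falls short of the
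full conjecture, and it excludes no new value of $n$ without a hypothesis on
the position or the profile.  It leaves open the configurations that have
many convex layers and whose longest distances are all rare.

Parts (i), (ii), and (iv) come from the following bounds, which make no
assumption on multiplicities.  Write $\Delta(P)$ for the number of distinct
distances determined by $P$.

\begin{theorem}\label{thm:distances}
Let $P$ be a set of $n\ge2$ points in the plane.
\begin{enumerate}
\item If $P$ is in convex position and no circle contains more than $r$ of
its points, then
\[
 \Delta(P)\ge\frac n{250}\Bigl(\frac nr\Bigr)^{1/10}.
\]
\item If $P$ is a chain in general position and $n$ is sufficiently large,
then $\Delta(P)\ge n\exp(c(\log n)^{1/9})$, where $c>0$ is absolute.
\end{enumerate}
\end{theorem}

By (i), a convex $n$-gon with at most $Kn$ distances has at least
$n/(250K)^{10}$ vertices on one circle.  There can be no power gain in (ii),
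since a generic affine image of the example in \cite{EFPR1993}, flattened
toward a diagonal line, is a chain in general position with the same number
of difference vectors.

The proof of Theorem~\ref{thm:distances} has three steps.  First, distances
along a chain are monotone.  If there are few of them, the distances from a
point to three consecutive points usually have nearly equal ranks, so few
triples of distances occur.  Second, such a triple usually determines the
triangle of consecutive points up to a bounded number of choices.  It follows
that two edges of the chain have few possible relative positions.  Third,
frequent repetition of relative positions forces many points onto a circle
or many edges to be parallel.  Convexity rules out the second alternative
directly; for a general chain we use bounds for sets without three-term
progressions.

The use of consecutive elements follows Solymosi \cite{Solymosi2005} and the
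proximity method of Solymosi and Zahl \cite{SolymosiZahl2024}.  Counting
rigid motions goes back to Elekes and Sharir \cite{ElekesSharir2011}.  In the
third step we split the count according to a product of rotations, as
Petridis, Roche-Newton, Rudnev, and Warren \cite{PRRW2022} do in the affine
group; an elementary argument with circles replaces their incidence theorem.
Sections~\ref{sec:chains}--\ref{sec:repeated} carry out the three steps, and
Section~\ref{sec:distances} proves Theorem~\ref{thm:distances}.
Section~\ref{sec:largest} gives a separate inequality for the two largest
distances, and Section~\ref{sec:crescent} proves Theorem~\ref{thm:main}.
Wang's computation is used only for the case $n=9$ of part (iii).

\section{Chains and distance ranks}\label{sec:chains}

We identify the plane with $\C$.  An \emph{edge} of a chain joins two
consecutive points.

\begin{lemma}\label{lem:chain}
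\begin{enumerate}
\item If $p,q,s$ occur in this order in a chain, then $|p-s|$ is larger than
both $|p-q|$ and $|q-s|$.
\item Every set of $n\ge3$ points in convex position contains a chain of at
least $n/4$ points whose edges have pairwise distinct directions.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), the vectors $q-p$ and $s-q$ have nonnegative coordinates, so
$|p-s|^2\ge|p-q|^2+|q-s|^2$.  For (ii), orient the sides of the polygon
counterclockwise and choose axes parallel to none of them.  The sides have
distinct directions, and those pointing into a given quadrant are
consecutive.  One quadrant receives at least $n/4$ sides.  After the axes are
rotated through a multiple of a right angle, their endpoints form a chain.
\end{proof}

Until the end of Section~\ref{sec:repeated}, fix a chain
\begin{equation}\label{eq:chain}
 a_{m+2},\ldots,a_2,a_1,\ b_1,b_2,\ldots,b_{m+2}
\end{equation}
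with no three points collinear, where $m\ge1$.  Let $D$ be the number of its
distances and put $K=D/m$.  The distances from $a_1$ to the $b_j$ are
distinct, so $K\ge1$.  Write
\[
 \delta(i,j)=|a_i-b_j|^2,
\]
and let $F(i,j)\in\{1,\ldots,D\}$ be the rank of $\delta(i,j)$ among the
squared distances, in increasing order.  By Lemma~\ref{lem:chain}, $F$ is
strictly increasing in each variable.  For $1\le i,j\le m$, define
\[
\begin{aligned}
 x(i,j)&=\bigl(\delta(i,j),\delta(i,j+1),\delta(i,j+2)\bigr),\\
 y(i,j)&=\bigl(\delta(i,j),\delta(i+1,j),\delta(i+2,j)\bigr).
\end{aligned}
\]
Call $(i,j)$ \emph{tight} if both $F(i,j+2)-F(i,j)$ and $F(i+2,j)-F(i,j)$ are
at most $16K$.

\begin{lemma}\label{lem:tight}
At least $3m^2/4$ pairs are tight.  On the tight pairs, each of $x$ and $y$
takes at most $2^7K^3m$ values, and $(x,y)$ takes at most $2^{14}K^5m$ values.
\end{lemma}

\begin{proof}
For fixed $i$, telescoping gives
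\[
 \sum_{j=1}^m\bigl(F(i,j+2)-F(i,j)\bigr)<2D=2Km.
\]
Hence fewer than $m/8$ of these positive terms exceed $16K$.  The same holds
with the variables exchanged, which proves the first assertion.

There are at most $Km$ choices for $F(i,j)$.  For a tight pair, the other two
entries of $x(i,j)$ are specified by two distinct positive rank increments,
each at most $16K$.  This gives at most $(16K)^2/2=2^7K^2$ choices.  The
triple $y(i,j)$ has the same first entry and is counted in the same way.
\end{proof}

\section{Shapes and relative positions}\label{sec:shapes}

Let $T=(t_0,t_1,t_2)$ be an ordered triple of noncollinear points.  Its
\emph{shape} is the list $(|t_0-t_1|,|t_0-t_2|,|t_1-t_2|)$.  Define
\[
 \Phi_T(p)=\bigl(|p-t_0|^2,|p-t_1|^2,|p-t_2|^2\bigr).
\]
The image of $\Phi_T$ is a surface in $\R^3$ that depends only on the shape.
The next lemma limits the intersections of three such surfaces.

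\begin{lemma}\label{lem:threeshapes}
The map $\Phi_T$ is injective.  If $T_1,T_2,T_3$ have pairwise distinct
shapes and $A$ has no three collinear points, then at most four points
$p\in A$ satisfy
\[
 \Phi_{T_1}(p)\in\Phi_{T_2}(\R^2)\cap\Phi_{T_3}(\R^2).
\]
\end{lemma}

\begin{proof}
Put $e_k=t_k-t_0$ for $k=1,2$.  Let $G$ be the Gram matrix of $e_1,e_2$, and
let $\gamma=(|e_1|^2,|e_2|^2)^{\mathsf T}$.  If
$\Phi_T(p)=(s,s+\xi_1,s+\xi_2)$, then
\[
 \xi_k=\gamma_k-2\langle p-t_0,e_k\rangle\qquad(k=1,2).
\]
Thus $p\mapsto\xi$ is an affine bijection, which proves injectivity.
Expressing $s=|p-t_0|^2$ through these inner products gives
\begin{equation}\label{eq:surface}
 s=Q_T(\xi):=\tfrac14(\xi-\gamma)^{\mathsf T}G^{-1}(\xi-\gamma).
\end{equation}
The polynomial $Q_T$ is nonnegative and vanishes only at $\gamma$.  It
determines $G$, so distinct shapes give distinct polynomials.

Write $Q_k=Q_{T_k}$, and suppose that five points of $A$ have the stated
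property.  They give five points $\xi$, no three collinear, at which
$Q_1-Q_2$ and $Q_1-Q_3$ both vanish.  These five points impose independent
conditions on polynomials of degree at most two, because any four of them
lie on a pair of lines that misses the fifth.  The two differences are
therefore proportional.

Hence one of $Q_1,Q_2,Q_3$ is a proper convex combination of the other two.
At its zero, the other two must also vanish, so all three have the same
$\gamma$.  By \eqref{eq:surface}, $Q_1-Q_2$ is then a nonzero quadratic form
in $\xi-\gamma$.  Its real zeros lie on two lines, which contain at most four
of the five points.  This is a contradiction.
\end{proof}

Return to the chain \eqref{eq:chain}.  For $1\le i,j\le m$, define the unit
complex numbers
\[
 \theta_i=\frac{a_{i+1}-a_i}{|a_{i+1}-a_i|},\qquad
 \varphi_j=\frac{b_{j+1}-b_j}{|b_{j+1}-b_j|},
\]
and the \emph{relative position}
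\begin{equation}\label{eq:position}
 \rho(i,j)=\left(\frac{b_j-a_i}{\theta_i},\ \frac{b_j-a_i}{\varphi_j}\right).
\end{equation}
It records the vector $b_j-a_i$ in coordinates aligned with each of the two
edges.

\begin{proposition}\label{prop:positions}
If $K^6\le2^{-25}m$, there is a set $\Omega\subset\{1,\ldots,m\}^2$ with
$|\Omega|\ge m^2/2$ on which $\rho$ takes at most $2^{18}K^5m$ values.
\end{proposition}

\begin{proof}
Put $S_i=(a_i,a_{i+1},a_{i+2})$ and $T_j=(b_j,b_{j+1},b_{j+2})$, so that
\[
 x(i,j)=\Phi_{T_j}(a_i),\qquad y(i,j)=\Phi_{S_i}(b_j).
\]
Let $X$ be the set of values of $x$ on tight pairs.  For $z\in X$, let $J(z)$
be the set of $j$ such that $x(i,j)=z$ for some tight pair $(i,j)$.  This $i$
is unique, since $\Phi_{T_j}$ is injective.

Divide $J(z)$ into classes according to the shape of $T_j$.  Choose the two
largest classes, breaking ties arbitrarily, and call their shapes
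\emph{leading at $z$}.  If there is only one class, its shape is leading.
Let $w(z)$ be the number of indices in the other classes.  After removing
any two classes, at least $w(z)$ indices remain.  Hence $J(z)$ contains at
least $w(z)^3$ ordered triples of indices with pairwise distinct shapes.
By Lemma~\ref{lem:threeshapes}, each such triple occurs for at most four
values of $z$.  Therefore $\sum_zw(z)^3\le4m^3$.  H\"older's inequality and
Lemma~\ref{lem:tight} give
\[
 \sum_{z\in X}w(z)\le\bigl(4m^3|X|^2\bigr)^{1/3}
 \le\bigl(2^{16}K^6m^5\bigr)^{1/3}\le\frac{m^2}8.
\]
So the shape of $T_j$ is leading at $x(i,j)$ for all but $m^2/8$ tight pairs.
Define leading shapes for the values of $y$ in the same way.  Then the shape
of $S_i$ is leading at $y(i,j)$ for all but $m^2/8$ tight pairs.  Let
$\Omega$ consist of the tight pairs with both properties.  By
Lemma~\ref{lem:tight}, $|\Omega|\ge m^2/2$.

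For $(i,j)\in\Omega$, record $x(i,j)$ and $y(i,j)$, which leading shape each
of $T_j$ and $S_i$ has, and the orientations of these two triangles.  There
are at most $16\cdot2^{14}K^5m$ records.  The rigid motion
$p\mapsto(p-b_j)/\varphi_j$ sends $b_j$ to $0$ and $b_{j+1}$ to the positive
real axis, so the record determines the image of $T_j$.  The triple $x(i,j)$
then determines the image of $a_i$, and hence the second coordinate of
$\rho(i,j)$.  Likewise, $S_i$ and $y(i,j)$ determine the first coordinate.
\end{proof}

\section{Repeated relative positions}\label{sec:repeated}

We now bound the number of coincidences between relative positions.  This is
the only step in the proof of Theorem~\ref{thm:distances} that uses the
hypothesis on circles.

\begin{lemma}\label{lem:energy}
Suppose that no circle contains more than $r$ points of the chain
\eqref{eq:chain}.  Let $1\le\mu\le m$ and $I,J\subset\{1,\ldots,m\}$.  Suppose
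that no value occurs more than $\mu$ times among the $\theta_i$ with $i\in I$,
or more than $\mu$ times among the $\varphi_j$ with $j\in J$.  Then
\[
 \#\{(i,j,k,l)\in I\times J\times I\times J:\rho(i,j)=\rho(k,l)\}
 \le2\sqrt{r\mu}\,m^{5/2}.
\]
\end{lemma}

\begin{proof}
The coordinates in \eqref{eq:position} are nonzero.  Comparing their ratios,
and then the first coordinates, shows that $\rho(i,j)=\rho(k,l)$ implies
$\theta_i\varphi_l=\theta_k\varphi_j$ and
\begin{equation}\label{eq:adjacent}
 \theta_k(b_j-a_i)=\theta_i(b_l-a_k).
\end{equation}
For $\lambda\in\C$, put
\[
 V_\lambda=\{(i,l)\in I\times J:\theta_i\varphi_l=\lambda\}.
\]
Then $|V_\lambda|\le\mu m$ and $\sum_\lambda|V_\lambda|\le m^2$.  Call
$(i,l),(k,j)\in V_\lambda$ \emph{adjacent} if \eqref{eq:adjacent} holds.  This
relation is symmetric, and an element may be adjacent to itself.  Each
quadruple that we count gives its own ordered adjacent pair in some
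$V_\lambda$.  In \eqref{eq:adjacent}, the indices $i,k$ and either one of
$j,l$ determine the other.

Fix a nonempty $V_\lambda$, with $v$ elements and $e$ ordered adjacent pairs.
By the Cauchy--Schwarz inequality, there are at least $e^2/v$ ordered triples
\[
 (i,l),\ (i',l'),\ (k,j)
\]
in which the first two elements are adjacent to the third.

At most $\mu e$ of these triples have $\theta_i=\theta_{i'}$.  Indeed, once
the first and third elements are chosen, there are at most $\mu$ choices for
$i'$, and each determines $l'$.

If $\theta_i\ne\theta_{i'}$, subtract the two instances of
\eqref{eq:adjacent} to obtain
\[
 a_k=\frac{\theta_ib_l-\theta_{i'}b_{l'}}{\theta_i-\theta_{i'}}
     +\theta_k\,\frac{a_i-a_{i'}}{\theta_i-\theta_{i'}}.
\]
Since $|\theta_k|=1$ and $a_i\ne a_{i'}$, the point $a_k$ lies on a circle of
positive radius determined by the first two elements.  There are at most $r$
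choices for $k$, and each determines $j$.  Thus there are at most $rv^2$
triples of this kind.

We have shown that $e^2/v\le\mu e+rv^2$.  It follows that
\[
 e\le\mu v+\sqrt r\,v^{3/2}\le\bigl(\mu+\sqrt{r\mu m}\bigr)v
 \le2\sqrt{r\mu m}\,v.
\]
Summing over $\lambda$ proves the lemma.
\end{proof}

\section{Distances in convex position and along chains}\label{sec:distances}

\begin{proof}[Proof of Theorem~\ref{thm:distances}\textup{(i)}]
For $n<120$ the asserted lower bound is less than one.  Suppose that
$n\ge120$, and put $m=\lfloor n/8\rfloor-2\ge n/10$.  By
Lemma~\ref{lem:chain}, $P$ contains a chain \eqref{eq:chain} in which the
$\theta_i$ are distinct and the $\varphi_j$ are distinct.  No three of its
points are collinear.  We claim that
\begin{equation}\label{eq:Kbound}
 K\ge2^{-21/5}(m/r)^{1/10}.
\end{equation}
If $K^6>2^{-25}m$, this is immediate because $25/6<21/5$.  Otherwise take
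$\Omega$ from Proposition~\ref{prop:positions}.  Count the ordered pairs of
elements of $\Omega$ with equal relative positions.  The Cauchy--Schwarz
inequality and Lemma~\ref{lem:energy}, with $\mu=1$, give
\[
 \frac{(m^2/2)^2}{2^{18}K^5m}\le2\sqrt r\,m^{5/2},
\]
which is \eqref{eq:Kbound}.  Finally, $2^{21/5}10^{11/10}<250$, so
\[
 \Delta(P)\ge Km\ge\frac n{250}\Bigl(\frac nr\Bigr)^{1/10}.\qedhere
\]
\end{proof}

A general chain may have many parallel edges.  To treat it, we use three
results from additive combinatorics.  Below, $c$ and $C$ denote positive
absolute constants, which may change from one occurrence to the next.  Let
$r_3(N)$ be the largest size of a subset of $\{1,\ldots,N\}$ with no
nontrivial three-term arithmetic progression.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $L\ge2$ and an $n$-element subset $P$ of an abelian group contains
at least $n^3/L$ solutions of $p_1-p_2=p_3-p_4$, then some $P'\subset P$
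satisfies $|P'|\ge L^{-C}n$ and $|P'-P'|\le L^C|P'|$.  This is the
Balog--Szemer\'edi--Gowers theorem; see \cite[Chapter~2]{TaoVu2006}.
\item A set $A$ of $N$ integers with no nontrivial three-term progression
satisfies $|A-A|\ge cN(N/r_3(N))^{1/4}$, by a theorem of Ruzsa
\cite{Ruzsa1992}.
\item For large $N$ we have $r_3(N)\le N\exp(-c(\log N)^{1/9})$.  This is the
refinement by Bloom and Sisask \cite{BloomSisask2023} of the theorem of
Kelley and Meka \cite{KelleyMeka2023}.
\end{enumerate}
Every finite subset of $\C$ is Freiman $2$-isomorphic to a set of integers,
and a nontrivial three-term progression is collinear.  Hence (b) and (c) show
that every large set $P'\subset\C$ with no three points collinear satisfies
\begin{equation}\label{eq:differences}
 |P'-P'|\ge|P'|\exp\bigl(c(\log|P'|)^{1/9}\bigr).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:distances}\textup{(ii)}]
Put $m=\lfloor n/2\rfloor-2$, and label $2m+4$ points of $P$ as in
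\eqref{eq:chain}.  Since $\Delta(P)\ge Km$, we may assume that
$K\le m^\varepsilon$, where $0<\varepsilon\le1/20$ is a sufficiently small
absolute constant.  For large $n$, Proposition~\ref{prop:positions} then
supplies a set $\Omega$, and the number
\[
 \mu=2^{-48}K^{-10}m
\]
lies between $1$ and $m$.  Call $i$ \emph{heavy} if the value $\theta_i$
occurs more than $\mu$ times among $\theta_1,\ldots,\theta_m$.  Define heavy
indices $j$ in the same way, using the $\varphi_j$.

Suppose that at least $m^2/4$ pairs in $\Omega$ have no heavy index.  The
Cauchy--Schwarz inequality and Lemma~\ref{lem:energy}, with $r=3$, give
\[
 \frac{(m^2/4)^2}{2^{18}K^5m}\le2\sqrt{3\mu}\,m^{5/2}.
\]
This says that $\mu\ge m/(12\cdot2^{44}K^{10})$, contrary to the choice of
$\mu$.  Thus at least $m^2/8$ pairs in $\Omega$ have a heavy first index, or
at least $m^2/8$ have a heavy second index.  The two cases are symmetric, and
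we treat the first.

At most $m/\mu$ values of $\theta_i$ come from heavy indices.  Some value
$\theta$ is therefore shared by at least $\mu m/8$ pairs in $\Omega$.  For
these pairs, $b_j-a_i$ is $\theta$ times the first coordinate of $\rho(i,j)$,
so it takes at most $2^{18}K^5m$ values.  The equation $p_1-p_2=p_3-p_4$
consequently has at least
\[
 \frac{(\mu m/8)^2}{2^{18}K^5m}=\frac{m^3}{2^{120}K^{25}}
\]
solutions in $P$.  By (a), some $P'\subset P$ satisfies $|P'|\ge(2K)^{-C}n$
and $|P'-P'|\le(2K)^C|P'|$.  If $\varepsilon$ is small enough, then
$|P'|\ge\sqrt n$.  Now \eqref{eq:differences} gives
$K\ge\exp(c(\log n)^{1/9})$ for large $n$, and the theorem follows.
\end{proof}

\section{The two largest distances}\label{sec:largest}

The constants in the preceding sections give no information for small $n$.
For the two largest distances, a direct argument works for every $n$.  It
uses the classical cyclic ordering of the diameters of a planar set.  The
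forbidden configuration in the proof is an isosceles trapezoid, as in Wang's
lemma on four points with equal opposite pairs \cite[Section~2]{Wang2026}.

\begin{proposition}\label{prop:toptwo}
Let $P$ be a set of $n$ points in general position with at least two
distances.  If its largest and second largest distances have multiplicities
$m_1$ and $m_2$, then
\[
 5m_1+2m_2\le6n.
\]
\end{proposition}

\begin{proof}
Scale the two distances to be $1$ and $d<1$.  Call a pair at distance $1$ a
\emph{diameter}.  Let $H$ be the set of endpoints of diameters, and put
$h=|H|$.  Each point has at most three neighbors at distance $d$, so at most
$3(n-h)$ pairs at distance $d$ have an endpoint outside $H$.  If $h=2$, then
$m_1=1$ and the assertion follows.  Assume that $h\ge3$.

If $(p,q)$ is a directed diameter, then its \emph{tail} $p$ and its
\emph{head} $q$ are the unique minimizer and maximizer on $P$ of
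$\langle\,\cdot\,,q-p\rangle$.  In particular, $H$ is in convex position.
Write $p^+$ and $p^-$ for the counterclockwise successor and predecessor of
$p$ in $H$.  In a convex quadrilateral, the sum of the diagonals exceeds the
sum of either pair of opposite sides.  Hence any two diameters meet.

List the $2m_1$ directed diameters cyclically, in counterclockwise order of
their directions.  As the direction turns, the minimizer and maximizer each
move once around the convex hull, and every point of $H$ occurs both as a
head and as a tail.  At each step of the list, therefore, the head, the tail,
or both advance to the next point of $H$.  The head and tail each advance $h$
times.  Thus $h\ge m_1$, and there are exactly $2(h-m_1)$ \emph{double
steps}, at which both advance.  Reversing every diameter shifts the list by
$m_1$ places.  This gives a cyclic order on the undirected diameters.

Let $p,q\in H$ be at distance $d$, and choose diameters $pp'$ and $qq'$.
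They meet, so after exchanging the names if necessary, the triple $p,q,p'$ is
in counterclockwise order and $q,p,q'$ is in clockwise order.  We claim that
\begin{equation}\label{eq:neighbors}
 |p-q^+|=|p^--q|=1.
\end{equation}
Put $z=q^+$.  The first equality is clear if $z=p'$.  Otherwise choose a
diameter $zz'$.  It meets $pp'$, so $z'$ lies on the closed counterclockwise
arc of $H$ from $p'$ to $p$.  If $z'=p$, we are done.  If not, $p,q,z,z'$ form
a convex quadrilateral in this order, and
\[
 |p-z|+|q-z'|>|p-q|+|z-z'|=d+1.
\]
Hence $|p-z|>d$, which forces $|p-z|=1$.  The second equality in
\eqref{eq:neighbors} follows by the same argument with the orientation
reversed.

Between $(p^-,q)$ and $(p,q^+)$ in the list, the head and tail each advance
once.  Since $pq$ is not a diameter, either these two entries are joined by a
double step, or they occur in three consecutive entries
\begin{equation}\label{eq:corner}
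 (p^-,q),\quad(p^-,q^+),\quad(p,q^+).
\end{equation}
A double step determines $\{p,q\}$, so the first case accounts for at most
$2(h-m_1)$ pairs.  In the second case, \emph{mark} the undirected diameter
$p^-q^+$.  It shares one endpoint with each of its two neighbors in the
cyclic order.  The other endpoints of those neighbors are $p$ and $q$, so a
marked diameter determines its pair.

We show that two consecutive diameters cannot both be marked.  Orient the
first as the middle entry $(u,v)$ of \eqref{eq:corner}.  It is preceded by
$(u,v^-)$ and followed by $(u^+,v)$, and $|u^+-v^-|=d$.  If $u^+v$ is also
marked, then the next entry is $(u^+,v^+)$, and $|u-v^+|=d$.  Therefore
\[
 |u-v^-|=|u^+-v^+|=1,\qquad |u^+-v^-|=|u-v^+|=d.
\]
The points $v^-$ and $v^+$ are distinct because $h\ge3$, and the displayed
equalities show that they differ from $u$ and $u^+$.  They lie on the same
side of $uu^+$, which is a side of the polygon $H$.  They are consequently
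mirror images in the perpendicular bisector of $uu^+$.  The circle through
$u,u^+,v^-$ then contains $v^+$, contrary to general position.

At most $m_1/2$ diameters are marked.  Combining the three counts gives
\[
 m_2\le\frac{m_1}2+2(h-m_1)+3(n-h)\le\frac{m_1}2+3(n-m_1),
\]
as required.
\end{proof}

\section{Restrictions on crescent configurations}\label{sec:crescent}

To pass from convex subsets to profiles, we locate the endpoints of long
distances.  The \emph{convex layers} $L_1,L_2,\ldots$ of $P$ are defined
successively: $L_s$ is the vertex set of the convex hull of
$P\setminus(L_1\cup\cdots\cup L_{s-1})$.  Each layer is in convex position.

\begin{lemma}\label{lem:layers}
Let $P$ be in general position.  Both endpoints of a pair at the $t$th
largest distance belong to $L_1\cup\cdots\cup L_{3t-2}$.
\end{lemma}

\begin{proof}
Let $p,q$ be such a pair, with $p\in L_s$.  The points of $P$ farther than
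$p$ from $q$ lie on at most $t-1$ circles centered at $q$, so there are at
most $3(t-1)$ of them.  They include every point of $P\setminus\{p\}$ in the
closed half-plane
\[
 \{z:\langle z-p,p-q\rangle\ge0\}.
\]
For each $u<s$, the point $p$ lies in the convex hull of $L_u$.  This
half-plane therefore contains a point of $L_u$.  Hence $s-1\le3(t-1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Every subset of $P$ determines fewer than $n$ distances and has at most three
points on a circle.  Suppose that a subset of size $s\ge2$ is in convex
position.  Since $250\cdot3^{1/10}<280$, Theorem~\ref{thm:distances}(i) gives
\[
 s^{11/10}<280\,n.
\]
Thus $s\le170\,n^{10/11}$.  If $s=n$, then $n<280^{10}<3\cdot10^{24}$.  This
proves (i).

By (i) and Lemma~\ref{lem:layers}, the pairs at the $t$th largest distance
have at most $170(3t-2)n^{10/11}$ endpoints.  Each endpoint belongs to at
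most three of these pairs.  Therefore
\[
 \pi(t)\le\tfrac32\cdot170(3t-2)\,n^{10/11}\le800\,t\,n^{10/11}.
\]
Put $T=\lfloor n^{1/11}/3200\rfloor$.  Every profile satisfies
$\pi(t)\le n/4\le(n-1)/2$ for $1\le t\le T$.  A uniformly random permutation
of $\{1,\ldots,n-1\}$ has this property with probability at most $2^{-T}$.
This proves (ii).

For (iii), we may assume that $n\ge3$.  If the multiplicities increase with
the length, then $\pi(1)=n-1$ and $\pi(2)=n-2$.
Proposition~\ref{prop:toptwo} gives $7n-9\le6n$, so $n\le9$.  By Wang's
theorem \cite[Theorem~1.2]{Wang2026}, there is no planar crescent
configuration with nine points.  Hence $n\le8$.

Finally, let $P$ contain a chain of $s$ points, with $n$ large.  Part (iv) is
clear if $s\le\sqrt n$.  Otherwise Theorem~\ref{thm:distances}(ii) gives
$s\exp(c(\log s)^{1/9})<n$, where $\log s\ge\frac12\log n$.  Decreasing $c$
proves (iv).
\end{proof}

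\end{document}
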